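\documentclass{scrartcl}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage{amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp comparisons for expectile based skewness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A skewness coefficient built from three quantiles preserves van Zwet's convex transformation order, whatever the levels $u<v<w$ are. For expectiles, this is known when the middle level is $1/2$, and the general case has been posed as an open problem.

We show that the expectile coefficient preserves the order if and only if $u\le 1/2\le w$. This follows from an inequality for ratios of interexpectile distances which holds at all levels, needs only finite means, and has the best possible constant. For $L_p$-quantiles with $p\notin\{1,2\}$, no choice of levels preserves the order. Among distributions with a continuous positive density on an interval, we characterize those for which the expectile comparison with every more skewed distribution holds at all levels. They include the normal and the exponential distribution. Finally, we answer two related questions of Eberl and Klar on skewness and dispersion orders.
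\end{abstract}

{\bfseries Keywords:} Convex transformation order, dispersive order, expectile, $L_p$-quantile, skewness measure, stop-loss transform.

\section{Introduction}

To decide which of two distributions is more skewed to the right, one needs an order, and the usual choice is the convex transformation order of \citet{zwet}. For random variables $X$ and $Y$ with absolutely continuous cdf's $F$ and $G$ and interval supports, one writes $X\le_2 Y$ if $G^{-1}\circ F$ is convex. A measure of skewness $\gamma$ is then expected to have the following properties:
\begin{enumerate}
\item[S1.] It is invariant under strictly increasing affine maps.
\item[S2.] It changes its sign under reflection.
\item[S3.] $X\le_2 Y$ implies $\gamma(X)\le\gamma(Y)$.
\end{enumerate}
The order can be read off from three quantiles at a time. Indeed, $X\le_2Y$ holds if and only if, for all $0<u<v<w<1$, the coefficient
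\begin{equation}\label{quant}
\frac{F^{-1}(w)-2F^{-1}(v)+F^{-1}(u)}{F^{-1}(w)-F^{-1}(u)}
\end{equation}
does not decrease when $F$ is replaced by $G$ \citep{ek22}. This paper is concerned with the analogous coefficient
\begin{equation}\label{gamma}
\gamma_X(u,v,w)=\frac{e_X(w)-2e_X(v)+e_X(u)}{e_X(w)-e_X(u)},
\end{equation}
where $e_X(\alpha)$ is the $\alpha$-expectile of $X$. It satisfies S1 as well as $\gamma_{-X}(u,v,w)=-\gamma_X(1-w,1-v,1-u)$, which is S2 for symmetric levels.

\citet{ek22} introduced the special case $\tilde s_2(\alpha)=\gamma(\alpha,1/2,1-\alpha)$, together with a skewness function $\tilde S$ based on the stop-loss transform. They proved S3 for $\tilde S$ and conjectured it for $\tilde s_2$. \citet{arab} showed that $X\le_2Y$ implies an ordering of the expectiles after standardization by the mean and the mean absolute deviation. From this, \citet{ek23} deduced the conjecture; their argument applies to all triples with $v=1/2$. The latter paper leaves three questions open:
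\begin{enumerate}
\item[Q1.] Does $X\le_2Y$ imply $\gamma_X(u,v,w)\le\gamma_Y(u,v,w)$ for all $u<v<w$?
\item[Q2.] Does one of the two orders induced by $\tilde s_2$ and $\tilde S$ imply the other?
\item[Q3.] Does the dispersive order imply an ordering of all interexpectile distances?
\end{enumerate}

Our main result settles Q1 for each triple of levels, in quantitative form. We prove that $X\le_2Y$ implies
\begin{equation}\label{main-ineq}
\frac{e_Y(w)-e_Y(v)}{e_Y(v)-e_Y(u)}\ \ge\ \kappa(u,w)\,\frac{e_X(w)-e_X(v)}{e_X(v)-e_X(u)},
\qquad \kappa(u,w)=\min\left\{1,\frac{1-u}{u},\frac{w}{1-w}\right\},
\end{equation}
and that the constant cannot be improved for any $u<v<w$. Hence, (\ref{gamma}) satisfies S3 exactly when $u\le1/2\le w$. These triples define a skewness order which lies strictly between $\le_2$ and the order of \citet{arab}, so that the known results on $\tilde s_2$ and $\tilde S$ are consequences. The answers to Q2 and Q3 are negative, and the optimal constant in Q3 is again $\kappa$.

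The paper proceeds as follows. Section \ref{sec-exp} collects facts on expectiles, and Section \ref{sec-order} contains the main theorem. Section \ref{sec-slt} describes the new order by stop-loss transforms and treats Q2 and Q3. In Section \ref{sec-lp}, we extend the classification to all $L_p$-quantiles. Section \ref{sec-fam} determines the distributions for which Q1 has a positive answer. All but the first of the proofs are given in Section \ref{sec-proofs}.

\section{Expectiles and absolute deviations}\label{sec-exp}

All random variables are non-degenerate and integrable. The cdf's of $X$ and $Y$ are $F$ and $G$, and their means are $\mu_X$ and $\mu_Y$. The words increasing and decreasing are used in the weak sense. We write $X\le_2Y$ if $Y\sim\varphi(X)$, where $\varphi$ is increasing and convex on an interval that contains $X$ almost surely. This extends the definition in the introduction to arbitrary distributions. We call $X$ \emph{regular} if it has a density which is continuous and positive on an open interval and vanishes elsewhere.

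Put $\pi_X(t)=E(X-t)_+$ and $\ell_X(t)=E(t-X)_+$. The expectile $e_X(\alpha)$ of \citet{newey} is the unique solution $t$ of
\begin{equation}\label{foc}
\alpha\,\pi_X(t)=(1-\alpha)\,\ell_X(t).
\end{equation}
The function $e_X$ is an increasing homeomorphism from $(0,1)$ onto the open interval between the essential infimum and supremum of $X$. It is equivariant under strictly increasing affine maps, and $e_X(1/2)=\mu_X$, $e_{-X}(\alpha)=-e_X(1-\alpha)$; see also \citet{bkmr}. We use the notation
\begin{equation*}
d_X(\alpha)=E|X-e_X(\alpha)|,\qquad \tau_X(\alpha)=F(e_X(\alpha)),\qquad a_\alpha(\tau)=(1-\alpha)\tau+\alpha(1-\tau).
\end{equation*}
In particular, $\delta_X=d_X(1/2)$ is the mean absolute deviation from the mean. Part a) of the next proposition and the formula for $e_X'$ are well known.

\begin{proposition}\label{prop-basic}
\begin{enumerate}
\item[a)] $\pi_X(e_X(\alpha))=(1-\alpha)d_X(\alpha)$, $\ \ell_X(e_X(\alpha))=\alpha d_X(\alpha)$, and
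\[ e_X(\alpha)-\mu_X=(2\alpha-1)d_X(\alpha). \]
\item[b)] The functions $e_X$ and $\log d_X$ are locally Lipschitz. At each $\alpha\in(0,1)$, they have the right derivatives
\begin{equation*}
e_X'(\alpha)=\frac{d_X(\alpha)}{a_\alpha(\tau_X(\alpha))},\qquad
(\log d_X)'(\alpha)=\frac{2\tau_X(\alpha)-1}{a_\alpha(\tau_X(\alpha))}.
\end{equation*}
\item[c)] For $1/2<u<v<1$,
\begin{equation*}
\frac{v-u}{u(2v-1)}\ \le\ \frac{e_X(v)-e_X(u)}{e_X(v)-\mu_X}\ \le\ \frac{v-u}{(1-u)(2v-1)}.
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
Part a) follows from (\ref{foc}), since $\ell_X(t)+\pi_X(t)=E|X-t|$ and $\ell_X(t)-\pi_X(t)=t-\mu_X$.

The functions $\ell_X$ and $\pi_X$ are Lipschitz with right derivatives $F$ and $F-1$. Thus $e_X^{-1}=\ell_X/(\ell_X+\pi_X)$ is locally Lipschitz with right derivative $(F\pi_X+(1-F)\ell_X)/(\ell_X+\pi_X)^2$. At $e_X(\alpha)$, this equals $a_\alpha(\tau_X(\alpha))/d_X(\alpha)$, which is locally bounded away from zero because $a_\alpha\ge\min\{\alpha,1-\alpha\}$. This proves b) for $e_X$. The claim for $d_X=(\ell_X+\pi_X)\circ e_X$ follows by the chain rule.

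Since $\pi_X$ decreases and $\ell_X$ increases, a) gives $(1-v)/(1-u)\le d_X(u)/d_X(v)\le v/u$. The middle term in c) equals $1-\frac{(2u-1)d_X(u)}{(2v-1)d_X(v)}$, and inserting these bounds yields c).
\end{proof}

\section{Expectile based orderings for three levels}\label{sec-order}

For $0<u<v<w<1$, let
\begin{equation*}
R_X(u,v,w)=\frac{e_X(w)-e_X(v)}{e_X(v)-e_X(u)}.
\end{equation*}
Since $\gamma_X=(R_X-1)/(R_X+1)$, comparing $\gamma_X$ with $\gamma_Y$ amounts to comparing $R_X$ with $R_Y$.

\begin{definition}
$X$ precedes $Y$ in the \emph{strong expectile skewness order}, $X\le_{se}Y$, if $\gamma_X(u,v,w)\le\gamma_Y(u,v,w)$ for all $0<u<v<w<1$. It precedes $Y$ in the \emph{weak expectile skewness order}, $X\le_{we}Y$, if this inequality holds for all such triples with $u\le1/2\le w$.
\end{definition}

Although the weak order involves three parameters, it reduces to the comparison of two functions of one variable.

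\begin{theorem}\label{thm-char}
The following statements are equivalent:
\begin{enumerate}
\item[a)] $X\le_{we}Y$.
\item[b)] $d_Y/d_X$ is increasing on $(0,1)$.
\item[c)] $F(e_X(\alpha))\le G(e_Y(\alpha))$ for all $\alpha\in(0,1)$.
\end{enumerate}
\end{theorem}

We now state the main result.

\begin{theorem}\label{thm-main}
\begin{enumerate}
\item[a)] $X\le_2Y$ implies $X\le_{we}Y$. If, in addition, the support of $X$ is an interval and $Y$ is not distributed as an increasing affine function of $X$, then $\gamma_X(u,v,w)<\gamma_Y(u,v,w)$ whenever $u\le 1/2\le w$.
\item[b)] If $X\le_{we}Y$, then, with $\kappa$ as in (\ref{main-ineq}),
\[ R_Y(u,v,w)\ge\kappa(u,w)\,R_X(u,v,w)\quad\text{for all } 0<u<v<w<1. \]
\item[c)] For all $0<u<v<w<1$,
\[ \inf_{X\le_2Y}\ \frac{R_Y(u,v,w)}{R_X(u,v,w)}=\kappa(u,w). \]
The infimum remains the same if $X$ and $Y$ are required to be bounded and regular.
\end{enumerate}
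\end{theorem}

As $\kappa(u,w)=1$ is equivalent to $u\le1/2\le w$, this answers Q1.

\begin{corollary}\label{cor-main}
The coefficient $\gamma(u,v,w)$ satisfies S3 if and only if $u\le1/2\le w$. In particular, $\le_2$ does not imply $\le_{se}$.
\end{corollary}

\begin{example}
Let $X$ take the values $-3,0,1$ with probabilities $0.1,0.8,0.1$, and let $Y=X_+$. At the levels $2/3,3/4,4/5$, the expectiles of $X$ are $-1/19,\,0,\,1/13$, and those of $Y$ are $2/11,\,1/4,\,4/13$. The convex transformation thus lowers the coefficient from $\gamma_X=3/16$ to $\gamma_Y=-1/12$.
\end{example}

\section{Relation to stop-loss transforms and other orders}\label{sec-slt}

For $c>0$, define
\begin{equation*}
D_c(t)=\pi_{Y-\mu_Y}(t)-\pi_{c(X-\mu_X)}(t),\qquad t\in\mathbb R.
\end{equation*}
The order $X\le_sY$ of \citet{arab} requires that, for the single value $c=\delta_Y/\delta_X$, one has $D_c\le0$ on $(-\infty,0]$ and $D_c\ge0$ on $[0,\infty)$. The weak expectile skewness order corresponds to a single crossing condition at every scale. To state its consequences, recall from \citet{ek22} the measure $s_{3,X}=2F(\mu_X)-1$ and the skewness functions
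\begin{equation*}
S_X(t)=\frac{\pi_X(\mu_X+t)-\pi_X(\mu_X-t)}{t}+1,\qquad \tilde S_X(t)=S_X(t\delta_X),\qquad t>0.
\end{equation*}

\begin{theorem}\label{thm-slt}
\begin{enumerate}
\item[a)] $X\le_{we}Y$ holds if and only if there are no $c>0$ and $s<t$ with $D_c(s)>0>D_c(t)$.
\item[b)] $X\le_{we}Y$ implies $X\le_sY$. Moreover, $\le_{we}$ is preserved by $\tilde s_2(\alpha)$, by $s_3$, by $\tilde S(t)$ and, if third moments exist, by the standardized third central moment.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither implication in
\[ X\le_2Y\quad\Rightarrow\quad X\le_{we}Y\quad\Rightarrow\quad X\le_sY \]
can be reversed. Two different Bernoulli distributions are not comparable in $\le_2$, but they are comparable in $\le_{we}$ by Theorem \ref{thm-char}c). Next, let $X$ be uniform on $(-1,1)$, and let $Y$ arise from $X$ by a non-trivial mean preserving spread within $(1/3,2/3)$. Then $\delta_X=\delta_Y$, and $D_1\ge0$ vanishes outside $(1/3,2/3)$, so $X\le_sY$. However, by (\ref{sign}) below, $d_Y/d_X$ equals $1$ near both ends of $(0,1)$ without being constant.
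\end{remark}

The measures $\tilde s_2$ and $\tilde S$ agree on which distributions are right-skewed \citep{ek22}. Nevertheless, the orders they induce are incomparable, which answers Q2.

\begin{proposition}\label{prop-incomp}
Neither of the conditions
\[ \tilde s_{2,X}(\alpha)\le\tilde s_{2,Y}(\alpha)\ \ \forall\,\alpha\in(0,1/2)
\qquad\text{and}\qquad \tilde S_X(t)\le\tilde S_Y(t)\ \ \forall\,t>0 \]
implies the other, even for absolutely continuous distributions with interval supports.
\end{proposition}

\subsection{The dispersive order}

One writes $X\le_{disp}Y$ if $F^{-1}(v)-F^{-1}(u)\le G^{-1}(v)-G^{-1}(u)$ for all $0<u<v<1$. The corresponding inequality for expectiles is known to follow if $u\le1/2\le v$ \citep{ek23}. The next result shows that it follows for no other pair of levels, which answers Q3.

\begin{theorem}\label{thm-disp}
If $X\le_{disp}Y$, then
\[ e_Y(v)-e_Y(u)\ \ge\ \kappa(u,v)\,\big(e_X(v)-e_X(u)\big),\qquad 0<u<v<1. \]
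For each pair $u<v$, the constant is best possible, even for bounded and regular $X$ and $Y$.
\end{theorem}

\section{Skewness based on $L_p$-quantiles}\label{sec-lp}

Quantiles and expectiles are the cases $p=1$ and $p=2$ of the $L_p$-quantiles, which \citet{chen} used to test for symmetry. For $p>1$ and $E|X|^{p-1}<\infty$, the $L_p$-quantile at level $\alpha$ is the unique solution $t$ of
\begin{equation}\label{lp}
\alpha E(X-t)_+^{p-1}-(1-\alpha)E(t-X)_+^{p-1}=0.
\end{equation}
Let $\gamma^{(p)}(u,v,w)$ be the coefficient (\ref{gamma}) with $L_p$-quantiles in place of expectiles. One might expect S3 to persist at least for $1<p<2$ and symmetric levels. This is not the case.

\begin{theorem}\label{thm-lp}
Let $1\le p<\infty$ and $0<u<v<w<1$. Then $\gamma^{(p)}(u,v,w)$ satisfies S3 if and only if
\[ p=1,\qquad\text{or}\qquad p=2\ \text{ and }\ u\le1/2\le w. \]
In all other cases, S3 fails for a pair of bounded and regular random variables.
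\end{theorem}

\section{The strong order for some families of distributions}\label{sec-fam}

We finally ask for which $X$ the comparison in Q1 holds at all levels. For regular $X$ with density $f$, let
\begin{equation*}
\Pi_X(\tau)=f(x)\pi_X(x),\qquad \Lambda_X(\tau)=f(x)\ell_X(x),\qquad\text{where } x=F^{-1}(\tau).
\end{equation*}
These are the right and left shape functions of \citet{arriaza}, who studied their monotonicity with respect to $\le_2$. For $\alpha,\tau\in(0,1)$, define
\begin{equation*}
K_X(\alpha,\tau)=\frac{2(2\tau-1)}{a_\alpha(\tau)}+\frac{2\alpha-1}{a_\alpha(\tau)^2}\cdot
\begin{cases}\Pi_X(\tau)/(1-\alpha), & \alpha\ge1/2,\\ \Lambda_X(\tau)/\alpha, & \alpha<1/2.\end{cases}
\end{equation*}

\begin{theorem}\label{thm-strong}
\begin{enumerate}
\item[a)] Let $X$ be regular. Then $X\le_{se}Y$ holds for every regular $Y$ with $X\le_2Y$ if and only if
\begin{equation}\label{crit}
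K_X(\alpha,\tau)\ge K_X(\alpha,\tau_X(\alpha))\qquad\text{for all }\alpha\in(0,1),\ \tau\in(\tau_X(\alpha),1).
\end{equation}
\item[b)] Let $X,Y,Z$ be regular with $X\le_2Z\le_2Y$. Suppose that, on the interior of the support of $Z$, the mean residual life $m(x)=E(Z-x\mid Z>x)$ is decreasing and convex, and the mean inactivity time $\tilde m(x)=E(x-Z\mid Z\le x)$ is increasing and convex. Then $X\le_{se}Y$.
\end{enumerate}
\end{theorem}

\begin{example}
Part b) applies to the following distributions of $Z$.
\begin{itemize}
\item Uniform: $m$ and $\tilde m$ are linear with slopes $-1/2$ and $1/2$.
\item Exponential: $m$ is constant, and $\tilde m(x)=x/2+(x/2)\coth(x/2)-1$ is increasing and convex for $x>0$.
\item Normal: $m(x)=h(x)-x$, where the hazard rate $h$ satisfies $0<h'<1$ and $h''>0$ \citep{sampford}, and $\tilde m(x)=m(-x)$.
\item Logistic: at the $\tau$-quantile, $1+m'=-\tau\log\tau/(1-\tau)$, which increases to $1$. Again, $\tilde m(x)=m(-x)$.
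\end{itemize}
For instance, $X\le_{se}Y$ holds for regular lifetimes if $X$ has an increasing and $Y$ a decreasing hazard rate. It also holds if $X$ is normal and $Y$ is log-normal.
\end{example}

\begin{example}
A log-concave density does not guarantee (\ref{crit}). Let $f(x)=2(1+x)/3$ on $(0,1)$. Since $f$ is strictly increasing, $f(x)\ell_X(x)>\int_0^xfF=F(x)^2/2$. For fixed $\tau$, it follows that
\[ \lim_{\alpha\to0}\alpha K_X(\alpha,\tau)=-\Lambda_X(\tau)/\tau^2<-1/2. \]
On the other hand, $\Lambda_X(\tau)/\tau^2\to1/2$ as $\tau\to0$. Moreover, Proposition \ref{prop-basic}a) and $\ell_X(x)\le xF(x)$ give $\alpha/\tau_X(\alpha)\le e_X(\alpha)/d_X(\alpha)\to0$. Hence $\alpha K_X(\alpha,\tau_X(\alpha))\to-1/2$, and (\ref{crit}) fails for small $\alpha$.
\end{example}

\section{Proofs}\label{sec-proofs}

We write $\rho=d_Y/d_X$. For given levels $(\alpha_1,\alpha_2,\alpha_3)=(u,v,w)$, we put
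\[ x_i=e_X(\alpha_i)-\mu_X,\qquad y_i=e_Y(\alpha_i)-\mu_Y,\qquad \rho_i=\rho(\alpha_i). \]
By Proposition \ref{prop-basic}a), $y_i=\rho_ix_i$. Several counterexamples are first constructed with finite support; the following lemma makes them regular.

\begin{lemma}\label{lem-smooth}
Let $X$ be bounded and $Y=\varphi(X)$, where $\varphi:\mathbb R\to\mathbb R$ is increasing and convex. There are bounded regular $X_n\le_2Y_n$ whose $L_p$-quantiles converge to those of $X$ and $Y$, respectively, for all $p>1$ and all levels. If $\varphi$ is 1-Lipschitz, one also has $Y_n\le_{disp}X_n$.
\end{lemma}

\begin{proof}
Fix a bounded open interval containing the support of $X$. Choose $X_n$ with continuous positive densities on this interval such that $X_n\to X$ in distribution. Let $\eta_n$ be a smooth probability density supported in $[-1/n,1/n]$, and put
\[ \varphi_n(x)=(1-1/n)(\varphi*\eta_n)(x)+x/n,\qquad Y_n=\varphi_n(X_n). \]
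The function $\varphi_n$ is smooth and convex with $\varphi_n'>0$, and it is 1-Lipschitz if $\varphi$ is. So $Y_n$ is regular and the stated orderings hold. Since $\varphi_n\to\varphi$ locally uniformly, the $Y_n$ are uniformly bounded and converge to $Y$ in distribution. For both sequences, the left hand side of (\ref{lp}) therefore converges for each $t$. It is continuous and strictly decreasing in $t$, so its zero converges as well.
\end{proof}

\begin{proof}[{\slshape Proof of Theorem \ref{thm-char}}]
By Proposition \ref{prop-basic}b), $\log\rho$ is locally Lipschitz. Writing $\tau_X,\tau_Y$ for the values at $\alpha$, its right derivative is
\begin{equation}\label{logrho}
(\log\rho)'(\alpha)=\frac{2\tau_Y-1}{a_\alpha(\tau_Y)}-\frac{2\tau_X-1}{a_\alpha(\tau_X)}
=\frac{\tau_Y-\tau_X}{a_\alpha(\tau_X)\,a_\alpha(\tau_Y)}.
\end{equation}
Thus b) and c) are equivalent. Next, $R_Y-R_X$ has the same sign as
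\begin{align}
&(x_2-x_1)(y_3-y_2)-(x_3-x_2)(y_2-y_1)\nonumber\\
&\qquad=(x_2-x_1)\,x_3\,(\rho_3-\rho_2)+(x_3-x_2)(-x_1)(\rho_2-\rho_1).\label{det}
\end{align}
If $u\le1/2\le w$, then $x_1\le0\le x_3$, so b) implies a). Conversely, assume a). The choice $u=1/2$ gives $x_1=0<x_3$, and (\ref{det}) shows that $\rho$ increases on $(1/2,1)$. Likewise, $w=1/2$ shows that $\rho$ increases on $(0,1/2)$. As $\rho$ is continuous, b) follows.
\end{proof}

\begin{proof}[{\slshape Proof of Theorem \ref{thm-main}}]
a) We verify condition c) of Theorem \ref{thm-char} by the standard argument for Jensen's inequality; for related comparisons of quantiles and expectiles, see \citet{bkmr} and \citet{arab}. Let $Y=\varphi(X)$ and $t=e_X(\alpha)$. As $t$ is an interior point of the domain of $\varphi$, there is $b\ge0$ with $\varphi(x)-\varphi(t)\ge b(x-t)$ for all $x$. The function $\psi(y)=\alpha y_+-(1-\alpha)(-y)_+$ is strictly increasing and positively homogeneous. Therefore,
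\begin{equation}\label{jensen}
E\psi(Y-\varphi(t))\ \ge\ b\,E\psi(X-t)=0.
\end{equation}
Hence $e_Y(\alpha)\ge\varphi(t)$, and $\tau_Y(\alpha)\ge P(\varphi(X)\le\varphi(t))\ge\tau_X(\alpha)$. This proves $X\le_{we}Y$.

Under the additional assumptions, $\varphi(X)-\varphi(t)>b(X-t)$ has positive probability. Then (\ref{jensen}) is strict, and $e_Y(\alpha)>\varphi(t)$. By continuity, $\varphi(t')\le e_Y(\alpha)$ for some $t'>t$. Since the support is an interval, $\tau_Y(\alpha)\ge F(t')>F(t)$. By (\ref{logrho}), $\rho$ is strictly increasing. For $u\le 1/2\le w$, the expression (\ref{det}) is then positive, because $x_1$ and $x_3$ do not both vanish.

\medskip\noindent
b) For $u\le1/2\le w$, this is the definition of $\le_{we}$. Let $u>1/2$, so that all $x_i$ and $y_i$ are positive. From $\rho_3\ge\rho_2$ we obtain
\[ y_3-y_2\ \ge\ \rho_2(x_3-x_2). \]
The upper bound of Proposition \ref{prop-basic}c) for $Y$ and the lower bound for $X$ give
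\[ y_2-y_1\ \le\ \frac{v-u}{(1-u)(2v-1)}\,\rho_2x_2\ \le\ \frac{u}{1-u}\,\rho_2(x_2-x_1). \]
Dividing the two inequalities yields $R_Y\ge\frac{1-u}{u}R_X$.

Now let $w<1/2$. Since $d_{-X}(\alpha)=d_X(1-\alpha)$, Theorem \ref{thm-char}b) shows that $-Y\le_{we}-X$. The claim follows from the previous case and
\begin{equation}\label{reflect}
R_{-X}(1-w,1-v,1-u)=1/R_X(u,v,w).
\end{equation}

\medskip\noindent
c) By a) and b), the infimum is at least $\kappa(u,w)$. If $\kappa(u,w)=1$, take $Y=X$. Let $u>1/2$, and write $k=\alpha/(1-\alpha)$, $k_i=\alpha_i/(1-\alpha_i)$. Let $X_\varepsilon$ take the values $-k_2,0,1$ with probabilities $\varepsilon,1-2\varepsilon,\varepsilon$, and let $Y_\varepsilon=(X_\varepsilon)_+$. Then $X_\varepsilon\le_2Y_\varepsilon$, and solving (\ref{foc}) gives
\begin{equation*}
e_{X_\varepsilon}(\alpha)=\begin{cases}
\dfrac{\varepsilon(k-k_2)}{k(1-\varepsilon)+\varepsilon}, & \alpha\le v,\\[3mm]
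\dfrac{\varepsilon(k-k_2)}{1-\varepsilon+k\varepsilon}, & \alpha\ge v,\end{cases}
\qquad\quad e_{Y_\varepsilon}(\alpha)=\frac{\varepsilon k}{1-\varepsilon+k\varepsilon}.
\end{equation*}
As $\varepsilon\to0$, it follows that
\begin{equation}\label{limits}
\frac{e_{X_\varepsilon}(v)-e_{X_\varepsilon}(u)}{e_{Y_\varepsilon}(v)-e_{Y_\varepsilon}(u)}\to\frac1{k_1}=\frac{1-u}{u},
\qquad
\frac{e_{X_\varepsilon}(w)-e_{X_\varepsilon}(v)}{e_{Y_\varepsilon}(w)-e_{Y_\varepsilon}(v)}\to1.
\end{equation}
Thus $R_{Y_\varepsilon}/R_{X_\varepsilon}\to(1-u)/u$. By Lemma \ref{lem-smooth}, this value is also approached by bounded regular pairs. For such pairs, $\varphi=G^{-1}\circ F$ is invertible and $y\mapsto-\varphi^{-1}(-y)$ is increasing and convex, so $-Y\le_2-X$. Hence the case $w<1/2$ follows from (\ref{reflect}).
\end{proof}

\begin{proof}[{\slshape Proof of Theorem \ref{thm-slt}}]
Put $V=c(X-\mu_X)$ and $W=Y-\mu_Y$. Since $\pi_W$ is decreasing and 1-Lipschitz, the function $z\mapsto\pi_W((2\alpha-1)z)-(1-\alpha)z$ is strictly decreasing. By Proposition \ref{prop-basic}a), it vanishes at $z=d_Y(\alpha)$ and equals $D_c(e_V(\alpha))$ at $z=c\,d_X(\alpha)$. Consequently,
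\begin{equation}\label{sign}
\operatorname{sgn}D_c(e_V(\alpha))=\operatorname{sgn}(\rho(\alpha)-c).
\end{equation}
Let $J=(j_0,j_1)$ be the range of $e_V$. On $(-\infty,j_0]$, the function $D_c=\ell_W$ is non-negative and increasing. On $[j_1,\infty)$, we have $D_c=\pi_W\ge0$.

\medskip\noindent
a) If $\rho$ is not increasing, choose $\alpha<\beta$ and $c$ with $\rho(\alpha)>c>\rho(\beta)$. By (\ref{sign}), $D_c(e_V(\alpha))>0>D_c(e_V(\beta))$. Conversely, let $s<t$ and $D_c(s)>0>D_c(t)$. Then $t\in J$. If $s\le j_0$, then $D_c(j_0)>0$, and by continuity we can replace $s$ with a point of $(j_0,t)$. So we may assume $s,t\in J$, and (\ref{sign}) shows that $\rho$ is not increasing. Now apply Theorem \ref{thm-char}.

\medskip\noindent
b) Take $c=\rho(1/2)=\delta_Y/\delta_X$. By (\ref{sign}), $D_c\le0$ on $(j_0,0]$ and $D_c\ge0$ on $[0,j_1)$. The behaviour of $D_c$ outside $J$ extends these inequalities to the two half-lines, so $X\le_sY$. Moreover,
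\[ \tilde S_Y(t)-\tilde S_X(t)=\frac{D_c(t\delta_Y)-D_c(-t\delta_Y)}{t\delta_Y}\ \ge\ 0. \]
The claim for $\tilde s_2$ holds by definition, and that for $s_3$ is Theorem \ref{thm-char}c) with $\alpha=1/2$.

If third moments exist, choose $c$ such that $EV^2=EW^2$. Using $D_c=\ell_W-\ell_V$ on the negative half-line, Fubini's theorem gives $\int D_c(t)\,dt=(EW^2-EV^2)/2=0$ and $\int tD_c(t)\,dt=(EW^3-EV^3)/6$. By a) and the first identity, there is $t_0\in\mathbb R$ with $(t-t_0)D_c(t)\ge0$ for all $t$. Integration yields $EW^3\ge EV^3$.
\end{proof}

\begin{proof}[{\slshape Proof of Proposition \ref{prop-incomp}}]
Let $B$ have density $2(2-x)/9$ on $(-1,2)$, let $U_1$ be uniform on $(-1,1)$, and let $U_2$ have density $3(2-|x|)^2/16$ on $(-2,2)$. All three have mean zero, and $E|U_1|=E|U_2|=1/2$. Let the law of $X$ be the equally weighted mixture of the laws of $B$ and $U_1$, and define $Y$ in the same way from $B$ and $U_2$. Then $\delta_X=\delta_Y$. By symmetry, $S_{U_1}=S_{U_2}=0$, so $S_X=S_Y=S_B/2$ and $\tilde S_X=\tilde S_Y$. The supports of $X$ and $Y$ are $[-1,2]$ and $[-2,2]$. Hence $\tilde s_{2,X}(\alpha)\to1/3$ and $\tilde s_{2,Y}(\alpha)\to0$ as $\alpha\to0$, and the second condition does not imply the first.

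For the converse, let $\Psi_X(z)=1/(2+4z)$ and $\Psi_Y(z)=(1-z)_+^2/2$ for $z\ge0$. Define the law of $X$ by
\[ P(X>t)=-\tfrac14\Psi_X'(t/4),\qquad P(X<-t)=-\tfrac34\Psi_X'(3t/4),\qquad t\ge0, \]
and that of $Y$ analogously. Both laws are absolutely continuous with interval support. In both cases, $\pi(t)=\Psi(t/4)$ and $\ell(-t)=\Psi(3t/4)$ for $t\ge0$. Thus $\mu=0$, $\delta=1$ and $\tilde S(t)=(\Psi(t/4)-\Psi(3t/4))/t$. In particular, $\tilde S_X(t)>0=\tilde S_Y(t)$ for $t\ge4$.

Let $\alpha<1/2$ and $c=(1-2\alpha)/\alpha$. By Proposition \ref{prop-basic}a), the numbers $t_1=e(1-\alpha)$ and $t_3=-e(\alpha)$ solve $t_b=c\,\Psi(bt_b/4)$ for $b=1,3$. This gives
\[ t_b=\frac{c}{1+\sqrt{1+bc}}\ \text{ for } X,\qquad t_b=\frac{2c}{\big(1+\sqrt{1+bc/2}\big)^2}\ \text{ for } Y. \]
With the concave function $g(z)=\log(1+\sqrt{1+z})$, the value of $\log(t_1/t_3)$ is $\int_c^{3c}g'(z)\,dz$ for $X$ and $\int_c^{3c}g'(z/2)\,dz$ for $Y$. The second integral is the larger one, and $\tilde s_2=(t_1-t_3)/(t_1+t_3)$ increases with $t_1/t_3$. Therefore, $\tilde s_{2,X}(\alpha)\le\tilde s_{2,Y}(\alpha)$ for all $\alpha\in(0,1/2)$.
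\end{proof}

\begin{proof}[{\slshape Proof of Theorem \ref{thm-disp}}]
The dispersive order implies that $X-\mu_X$ precedes $Y-\mu_Y$ in the convex order \citep[Theorem 3.B.16]{shaked}, that is, $D_1\ge0$. By (\ref{sign}), $\rho\ge1$. This settles the case $u\le1/2\le v$. For $u>1/2$, Proposition \ref{prop-basic}c) and $y_2\ge x_2$ yield
\[ y_2-y_1\ \ge\ \frac{v-u}{u(2v-1)}\,x_2\ \ge\ \frac{1-u}{u}\,(x_2-x_1). \]
To see that the constant is optimal, recall that $Y_\varepsilon=(X_\varepsilon)_+$ is an increasing, convex and 1-Lipschitz function of $X_\varepsilon$. By Lemma \ref{lem-smooth} and the first limit in (\ref{limits}), the ratio $(1-u)/u$ is approached by dispersively ordered pairs which are bounded and regular. The case $v<1/2$ follows by passing to $-X$ and $-Y$.
\end{proof}

\begin{proof}[{\slshape Proof of Theorem \ref{thm-lp}}]
For $p=1$, the coefficient is (\ref{quant}), and the case $p=2$ is covered by Theorem \ref{thm-main}. Let $p\notin\{1,2\}$ and
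\[ \psi_i(y)=\alpha_i\,y_+^{p-1}-(1-\alpha_i)(-y)_+^{p-1},\qquad i=1,2,3. \]
For $y\ne0$, $\psi_i$ is smooth with $\psi_i'(y)>0$. As $y\to0$, we have $\psi_i'(y)\to0$ if $p>2$, and $\psi_i'(y)\to\infty$ if $p<2$.

Let $X_{\varepsilon,z}$ take the values $0,1$ and $z\in(0,1)$ with probabilities proportional to $1,1$ and $\varepsilon$. Its $L_p$-quantile $T_i(\varepsilon,z)$ at level $\alpha_i$ is the solution $t$ of
\[ \psi_i(-t)+\psi_i(1-t)+\varepsilon\,\psi_i(z-t)=0. \]
The numbers $t_i=T_i(0,z)$ do not depend on $z$, and $0<t_1<t_2<t_3<1$. If $z\notin\{t_1,t_2,t_3\}$, the implicit function theorem shows that $T_i$ extends smoothly to a neighbourhood of $(0,z)$, with
\[ \partial_\varepsilon T_i(0,z)=\psi_i(z-t_i)/N_i,\qquad N_i=\psi_i'(-t_i)+\psi_i'(1-t_i)>0. \]
Put $H=\log\big((T_3-T_2)/(T_2-T_1)\big)$, $A=1/(t_2-t_1)$ and $B=1/(t_3-t_2)$. Then
\[ \partial_z\partial_\varepsilon H(0,z)=\frac{A}{N_1}\psi_1'(z-t_1)-\frac{A+B}{N_2}\psi_2'(z-t_2)+\frac{B}{N_3}\psi_3'(z-t_3). \]
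This is positive at some $z_0\notin\{t_1,t_2,t_3\}$: take $z_0$ close to $t_2$ if $p>2$, and close to $t_3$ if $p<2$. Since $\partial_zH(0,z_0)=0$, we get $\partial_zH(\varepsilon,z_0)>0$ for small $\varepsilon>0$. For such an $\varepsilon$, there is $z_1\in(0,z_0)$ with $H(\varepsilon,z_1)<H(\varepsilon,z_0)$.

The piecewise linear function with a single kink at $z_0$ which maps $0,z_0,1$ to $0,z_1,1$ is increasing and convex. Thus $X_{\varepsilon,z_0}\le_2X_{\varepsilon,z_1}$, although $\gamma^{(p)}(u,v,w)=\tanh(H/2)$ is strictly smaller for $X_{\varepsilon,z_1}$. By Lemma \ref{lem-smooth}, this strict inequality carries over to a bounded regular pair.
\end{proof}

\begin{proof}[{\slshape Proof of Theorem \ref{thm-strong}}]
For regular $X$, Proposition \ref{prop-basic}b) shows that $e_X$ is twice continuously differentiable, with $\tau_X'=f(e_X)e_X'$. Differentiating $\log e_X'=\log d_X-\log a_\alpha(\tau_X)$ and using Proposition \ref{prop-basic}a), we find
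\[ (\log e_X')'(\alpha)=\frac{2(2\tau_X-1)}{a_\alpha(\tau_X)}+\frac{(2\alpha-1)f(e_X)\,d_X}{a_\alpha(\tau_X)^2}=K_X(\alpha,\tau_X(\alpha)). \]
The relation $X\le_{se}Y$ says that consecutive chords of $e_Y\circ e_X^{-1}$ have increasing slopes, or equivalently that $e_Y'/e_X'$ increases. For regular $X$ and $Y$, it is therefore equivalent to
\begin{equation}\label{se-K}
K_X(\alpha,\tau_X(\alpha))\le K_Y(\alpha,\tau_Y(\alpha))\qquad\text{for all }\alpha\in(0,1).
\end{equation}
If $X\le_2Y$, then $\varphi=G^{-1}\circ F$ has a continuous, positive and increasing derivative. With $x=F^{-1}(\tau)$ and integrals restricted to the support of $X$,
\begin{equation}\label{shape}
\Pi_Y(\tau)=f(x)\int_{t>x}\frac{\varphi'(t)}{\varphi'(x)}(1-F(t))\,dt,\qquad
\Lambda_Y(\tau)=f(x)\int_{t<x}\frac{\varphi'(t)}{\varphi'(x)}F(t)\,dt.
\end{equation}
Hence $\Pi_Y\ge\Pi_X$ and $\Lambda_Y\le\Lambda_X$, so that $K_X\le K_Y$ on $(0,1)^2$. By Theorems \ref{thm-char} and \ref{thm-main}, we also have $\tau_X\le\tau_Y$.

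\medskip\noindent
a) Under (\ref{crit}), $K_X(\alpha,\tau_X(\alpha))\le K_X(\alpha,\tau_Y(\alpha))\le K_Y(\alpha,\tau_Y(\alpha))$, which is (\ref{se-K}).

For necessity, note first that (\ref{crit}) always holds at $\alpha=1/2$, where $K_X=4(2\tau-1)$. Fix $\alpha\ne1/2$ and $\tau>\tau_X(\alpha)$, and put $x=F^{-1}(\tau)$. Then $\ell_X(x)/\pi_X(x)>\alpha/(1-\alpha)$. For $\theta\ge0$, let $Y=\varphi(X)$, where
\[ \varphi'(t)=\begin{cases}\exp(-\theta(x-t)_+), & \text{if }\alpha>1/2,\\ 1+\theta\min\{(t-x)_+,1\}, & \text{if }\alpha<1/2.\end{cases} \]
Then $Y$ is integrable and regular, and $X\le_2Y$. As $\theta$ runs from $0$ to $\infty$, the ratio $\ell_Y(\varphi(x))/\pi_Y(\varphi(x))$ moves continuously from $\ell_X(x)/\pi_X(x)$ to $0$. For some $\theta$, it equals $\alpha/(1-\alpha)$, which means $\tau_Y(\alpha)=\tau$. Now $\varphi'=1$ on $[x,\infty)$ if $\alpha>1/2$, and $\varphi'=1$ on $(-\infty,x]$ if $\alpha<1/2$. In either case, (\ref{shape}) gives $K_Y(\alpha,\tau)=K_X(\alpha,\tau)$. So (\ref{se-K}) for this $Y$ yields (\ref{crit}).

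\medskip\noindent
b) We show that $K_Z(\alpha,\cdot)$ is increasing for each $\alpha$. This is clear for $\alpha=1/2$. For $\alpha>1/2$, put
\[ y=\frac{(2\alpha-1)(1-\tau)}{a_\alpha(\tau)}=1-\frac{1-\alpha}{a_\alpha(\tau)}\in(0,1), \]
which decreases in $\tau$. With $m'$ evaluated at the $\tau$-quantile of $Z$, we have $\Pi_Z(\tau)=(1+m')(1-\tau)^2$, and therefore
\[ K_Z(\alpha,\tau)=\frac{2}{1-\alpha}+\frac{(1-y)^2-1+m'y^2}{(1-\alpha)(2\alpha-1)}. \]
Here $(1-y)^2$ increases in $\tau$. So does $m'y^2$, because $m'$ is non-positive and increasing. For $\alpha<1/2$, we use $K_Z(\alpha,\tau)=-K_{-Z}(1-\alpha,1-\tau)$ and the fact that the mean residual life $\tilde m(-x)$ of $-Z$ is decreasing and convex. Altogether,
\[ K_X(\alpha,\tau_X(\alpha))\le K_Z(\alpha,\tau_X(\alpha))\le K_Z(\alpha,\tau_Y(\alpha))\le K_Y(\alpha,\tau_Y(\alpha)), \]
which is (\ref{se-K}).
\end{proof}

\end{document}
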